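\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}{Problem}
\newcommand{\symm}{\bigtriangleup}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{Stability results for arbitrary binary images\\ in boxes of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the reconstruction of binary images from their projections on the coordinate axes is uniformly stable in a family of boxes if and only if the third longest side of these boxes is bounded. In that case, whatever the dimension, an image whose projections are close to those of another image can be changed in a small fraction of the points so that the projections agree exactly. Nothing is assumed about either image. If all sides are bounded, the same holds for the projections on the coordinate subspaces of any fixed dimension. It follows that all uniquely determined images are stable, and that in high dimension they are close to additive images. The latter is an approximate converse of Chow's theorem.

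\medskip\noindent
\emph{Keywords:} Discrete tomography; Stability; Switching component; Additive set; Chow parameters
\end{abstract}

\section{Introduction}

In discrete tomography one tries to recover a finite set of lattice points from the numbers of its points on certain lines or planes. These numbers are rarely known exactly, so one needs to know whether a set that nearly fits the data is near a set that fits them exactly.

For row and column sums in the plane, the uniquely determined sets were described by Ryser \cite{ryser}. They are stable. Alpers and Brunetti \cite{ab} proved this for the smallest possible error and Van Dalen \cite{dalen} for all errors. With three or more directions in the plane, stability is lost \cite{ag}.

Row and column sums also have an analogue in higher dimensions, the projections on the coordinate axes, studied by Fishburn, Lagarias, Reeds and Shepp \cite{flrs1,flrs2}. Here the standard sufficient condition for uniqueness is additivity. In the cube $\{0,1\}^n$ the additive sets are the threshold functions, their projections are the Chow parameters, and their uniqueness is Chow's theorem \cite{chow}, which Bruck \cite{bruck} extended to projections of higher order. Stable versions that do not depend on $n$ were proved by O'Donnell and Servedio \cite{os}, by De et al.\ \cite{ddfs} and, for higher order, by Diakonikolas and Kane \cite{dk}.

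All these stability results start from a known shape of the original image. Outside the plane, however, a uniquely determined set need not be additive \cite{flrs2,winder}, and most sets are not uniquely determined at all.

In this paper we prove a stability theorem that holds for every image. For the projections on the axes we also determine exactly in which boxes such a theorem is possible.

\section{Notation and statement of the problems}\label{notation}

Fix integers $q\ge2$ and $d\ge1$. We work in a box
\[
\Omega=\{1,\dots,a\}\times\{1,\dots,b\}\times Z,\qquad
Z=\prod_{i=1}^n\{0,\dots,q_i-1\},\qquad 2\le q_i\le q .
\]
The two \emph{long sides} $a,b\ge1$ and the number $n\ge0$ of \emph{short sides} are arbitrary. The point $(x,y,z)$ lies in \emph{row} $x$ and \emph{column} $y$, and has \emph{label} $z$. We put $N=|\Omega|$. Densities, expectations and the $L^2$-norm $\|\cdot\|$ refer to the uniform probability measure. Logarithms have base 2, and constants may depend on $q$ and $d$.

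The \emph{projections} of a function on $\Omega$ are its row sums, its column sums and, for each non-empty set $S$ of at most $d$ short coordinates, its sums over the points with a given value of $z_S$. The projections of a set $F$ are those of its characteristic function $1_F$. There are two main cases:
\begin{itemize}
\item for $d=1$ we have the projections on the axes of a box whose third longest side is at most $q$;
\item for $a=b=1$ we have the projections of order $d$ of a box whose sides are all at most $q$.
\end{itemize}

Let $\cP_j$ be the span of the functions on $Z$ that depend on at most $j$ coordinates. We call its elements \emph{polynomials of degree at most $j$}. Let $\cA$ be the space of functions $g(x)+h(y)+p(z)$ with $p\in\cP_d$. A function has zero projections if and only if it is orthogonal to $\cA$. A set is \emph{additive} if it equals $\{p>0\}$ for some $p\in\cA$. We may take $p$ nowhere zero, and then $\sum p\,(1_F-1_{F'})>0$ for $F=\{p>0\}$ and every other set $F'$. So additive sets are uniquely determined.

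The \emph{error} $\Delta(F_1,F_2)$ is the sum of the absolute differences between corresponding sums of $F_1$ and $F_2$. We also use the norm $\varepsilon(f)$ of the orthogonal projection of a function $f$ on $\cA$. In the cube this is the Chow distance of \cite{ddfs,dk}. Its square is at most the sum of the squared norms of the conditional expectations of $f$ given $x$, given $y$ and given each $z_S$. Hence
\begin{equation}\label{norms}
\varepsilon(1_{F_2}-1_{F_1})^2\le\Delta(F_1,F_2)/N .
\end{equation}

A \emph{switching component} is a function $\Omega\to\{-1,0,1\}$ with zero projections. We say that $f$ \emph{contains} the functions $f\cdot1_R$, where $R\subset\Omega$.

\begin{prob}\label{p1}
Suppose that $\Delta(F_1,F_2)$ is small compared to $N$. Must $F_2$ be close to a set with exactly the projections of $F_1$? In particular, must $F_2$ be close to $F_1$ if $F_1$ is uniquely determined?
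\end{prob}

The results above answer this for $n=0$ and $F_1$ uniquely determined \cite{dalen}, and for $\Omega=\{0,1\}^n$ and $F_1$ additive \cite{os,ddfs,dk}. In Section \ref{main} we will show that the answer is yes for all $F_1$, uniformly in $a$, $b$ and $n$. We will also show that it becomes no as soon as a third long side is allowed. The proof uses compactness, so it does not sharpen the explicit estimates known in those special cases.

\begin{prob}\label{p2}
How far can a uniquely determined set be from the additive sets?
\end{prob}

In Section \ref{grey} we will show that the distance is $o(N)$ as $n\to\infty$, and we will estimate the number of sets with given projections. In Section \ref{cube} we give explicit bounds for both problems when $\Omega=\{0,1\}^n$ and $d=1$.

\section{Staircases and cycles}

With $f:\Omega\to\{-1,0,1\}$ we associate a directed multigraph whose vertices are the rows and columns. A point $(x,y,z)$ gives an arc from row $x$ to column $y$ if $f=1$ there, and an arc in the opposite direction if $f=-1$. The arc carries the label $z$. The staircases of \cite{ab,dalen} are directed paths in this graph. A directed cycle has zero row and column sums.

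The next lemma says that if the row and column sums are small, then short cycles cover almost everything. It is a weighted form of arguments in \cite{fks,hmssy}.

\begin{lem}\label{cycles}
Let $k\ge1$ be an integer and let $f:\Omega\to\{-1,0,1\}$ be such that
\begin{itemize}
\item the absolute values of its row and column sums add up to at most $\beta N$, and
\item its graph has no directed cycle of length at most $2k+1$.
\end{itemize}
Then the graph has at most $\bigl(2/k+4\sqrt{\beta+4/k}\bigr)N$ arcs.
\end{lem}

\begin{proof}
Give each row weight $1/a$ and each column weight $1/b$, and write $w(V)$ for the weight of a set of vertices. We claim that every $V$ with $|V|\ge2$ splits into non-empty parts $V_1,V_2$ with at most $w(V_1)w(V_2)N/k$ arcs from $V_1$ to $V_2$.

This is clear if the graph on $V$ is not strongly connected. Otherwise, let $L_i$ be the set of vertices at distance $i$ from some fixed vertex in this graph. As there are no short cycles, $L_0,\dots,L_{2k+1}$ are non-empty. The arcs that leave $L_0\cup\dots\cup L_j$ run from $L_j$ to $L_{j+1}$, so there are at most $w(L_j)w(L_{j+1})N$ of them. Let $L_i$ be the lightest of $L_1,\dots,L_{2k}$. If $i>k$, take $V_1=L_0\cup\dots\cup L_i$; then $w(L_i)\le w(V_1)/k$. If $i\le k$, take $V_1=L_0\cup\dots\cup L_{i-1}$; then $w(L_i)\le w(V_2)/k$. This proves the claim.

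By induction, the graph on $V$ can be made acyclic by deleting at most $w(V)^2N/(2k)$ arcs. For the whole graph this is $2N/k$ arcs, and the deletion increases $\beta$ to at most $\beta'=\beta+4/k$.

Order the vertices so that all remaining arcs point forwards. Represent them by consecutive subintervals of $[0,2]$ with lengths equal to their weights, and let $t(v)$ be the midpoint for $v$. The differences $t(\text{head})-t(\text{tail})$ are positive, and their sum is
\[
\sum_v(t(v)-1)(\text{indegree of }v-\text{outdegree of }v)\le\beta'N .
\]
So at most $\beta'N/s$ of them exceed a given $s>0$. If $|t(x)-t(y)|\le s$, then the product of the two intervals lies in the strip $\{(u,u'):|u-u'|\le2s\}$. The intervals of the rows have total length 1, so there are at most $4sab$ such pairs $(x,y)$. They carry at most $4sN$ arcs. Now take $s=\frac12\sqrt{\beta'}$.
\end{proof}

\section{Polynomials that are often small}

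A \emph{cell} of \emph{codimension} $k$ is a subset of $Z$ obtained by fixing $k$ coordinates. A \emph{monomial} is a product of indicator functions $[z_i=s_i]$ with $s_i\ne0$, over a set of distinct coordinates called its \emph{support}. The monomials of degree at most $j$ form a basis of $\cP_j$, and \emph{coefficients} refer to this basis. We also use the orthogonal decomposition $u=\sum_Su_S$, where $u_S$ depends only on $z_S$ and has mean zero in each coordinate of $S$. If $u\in\cP_j$ and $|S|=j$, then $u_S=0$ exactly when no monomial with support $S$ occurs in $u$. The distance from a real number $t$ to $\mathbb Z$ is denoted by $\langle t\rangle$.

We need two known facts.
\begin{itemize}
\item[(A)] There is a constant $C$ such that $\E u^4\le C(\E u^2)^2$ for all $u\in\cP_d$ \cite[Chapter 10]{odonnell}.
\item[(B)] Suppose that a multilinear polynomial of degree $j$ in independent uniform signs has $r\ge2$ terms of degree $j$ with disjoint sets of variables and with coefficients of absolute value at least 1. Then its value lies in a given interval of length 1 with probability $O_j(r^{-1/(4j+1)}\sqrt{\log r})$ \cite[Theorem 1.6]{mnv}.
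\end{itemize}
For the cube, statements like part (i) of the following lemma are used in \cite{dk}. Part (ii) is needed to obtain binary solutions.

\begin{lem}\label{step}
Let $\gamma>0$ and $1\le j\le d$. There are positive integers $C$ and $m$, independent of $Z$, such that the following holds for all $u\in\cP_j$ and $T>0$.
\begin{itemize}
\item[(i)] If $|u|\le T$ on a set of density at least $\gamma$, then there is a set $I$ of at most $C$ coordinates with $\bigl\|\sum_{|S|=j,\ S\cap I=\emptyset}u_S\bigr\|\le CT$.
\item[(ii)] If $\langle u\rangle\le T$ on a set of density at least $\gamma$, then there is a set $I$ of at most $C$ coordinates such that the coefficient $t$ of any monomial of degree $j$ avoiding $I$ satisfies $\langle mt\rangle\le CT$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may take $T=1$. Choose $r$ large, then $\tau>0$ small, and then $W$ large. Give each $j$-set $S$ the weight $\|u_S\|^2$. Suppose that, whenever $|I|\le jr$, the $j$-sets avoiding $I$ have total weight at least $W$. We will derive a contradiction.

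We choose disjoint sets $A_1,\dots,A_r$ of size at most $j$. At step $l$, consider only the $j$-sets that avoid $A_1,\dots,A_{l-1}$, and let $W_l\ge W$ be their total weight. Let $A_l$, possibly empty, be maximal such that the family $\mathcal F_l$ of those containing $A_l$ has weight $w_l\ge\tau^{|A_l|}W_l$. By maximality, the members of $\mathcal F_l$ through any coordinate outside $A_l$ have weight at most $\tau w_l$.

Divide the coordinates into classes $K_{l,h}$, where $1\le l\le r$ and $1\le h\le j$. The elements of $A_l$ go to distinct classes with first index $l$, and all other coordinates are assigned independently at random. Let $X_l$ be the weight of the members of $\mathcal F_l$ that meet each of $K_{l,1},\dots,K_{l,j}$. The members that avoid the other sets $A_{l'}$ have weight at least $(1-jr\tau)w_l\ge w_l/2$, so $\E X_l\ge(jr)^{-j}w_l/2$. Two members behave independently unless they share a coordinate outside $A_l$, so $\operatorname{Var}X_l\le j\tau w_l^2$. By Chebyshev's inequality we can fix the classes such that
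\[
X_l\ge\tfrac14(jr)^{-j}\tau^jW\ge2^{j+1}\qquad\text{for all }l .
\]

Take independent uniform points $z',z''\in Z$ and signs $\xi_{l,h}$. Let $z$ agree on $K_{l,h}$ with $z'$ if $\xi_{l,h}=1$, and with $z''$ otherwise. Then $z$ is uniform. For given $z'$ and $z''$, the value $u(z)$ is a multilinear polynomial of degree at most $j$ in the signs. Let $b_l$ be its coefficient of $\xi_{l,1}\cdots\xi_{l,j}$. Only sets $S$ that meet each of $K_{l,1},\dots,K_{l,j}$ contribute to $b_l$, so $b_1,\dots,b_r$ are independent. Each such $S$ contributes $2^j$ terms $\pm2^{-j}u_S(\cdot)$, and all these terms are orthogonal. Hence $\E b_l^2\ge2^{-j}X_l\ge2$.

By (A) and the Paley--Zygmund inequality, $|b_l|\ge1$ with probability at least some constant $c_0>0$. So with probability $1-O(1/r)$ this happens for at least $c_0r/2$ values of $l$. By (B), the probability that $|u(z)|\le1$ is less than $\gamma$ for large $r$, a contradiction.

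(ii) Let $r$ exceed the constant $C$ of part (i). Take any $r$ monomials of degree $j$ with disjoint supports. Fix all other coordinates in such a way that $\langle u\rangle\le T$ on a subset $P$ of density at least $\gamma$ of the resulting cell. This does not change the coefficients of the $r$ monomials.

Consider the polynomials of degree at most $j$ on this cell that vanish on $P$. One of the $r$ coefficients is zero for all of them. For otherwise some such polynomial would have all $r$ coefficients non-zero, contrary to (i) with $T\to0$. So, on polynomials of degree at most $j$, this coefficient is a fixed rational linear combination of the values on $P$. The cell has dimension $jr$, so there are only finitely many possible configurations. Hence there are constants $m$ and $C'$ such that this coefficient $t$ of $u$ satisfies $\langle mt\rangle\le C'T$.

A maximal family of monomials of degree $j$ that violate this inequality and have disjoint supports therefore has fewer than $r$ members. Let $I$ be the union of their supports.
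\end{proof}

Call a subset of $Z$ \emph{$(\gamma,k)$-thick} if it has density at least $\gamma$ in every cell of codimension at most $k$.

\begin{lem}\label{thick}
For $\gamma>0$ there are positive integers $k$, $m$ and $C$, independent of $Z$, such that for all $u\in\cP_d$ and $T>0$:
\begin{itemize}
\item[(i)] if $\{|u|\le T\}$ is $(\gamma,k)$-thick, then $\|u\|\le CT$;
\item[(ii)] if $\{\langle u\rangle\le T\}$ is $(\gamma,k)$-thick, then $\langle mu\rangle\le C(n+1)^CT$ everywhere.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on the degree $j$ of $u$, the case $j=0$ being trivial. Let $k_0$ work for degree $j-1$ and density $\gamma/2$. Take $C_1$, $m_1$ and $I$ from Lemma \ref{step} and put $k=k_0+C_1$. It suffices to prove the bounds on each cell $B$ obtained by fixing $z_I$.

In case (i) we have $u=u'+v$ on $B$, where $u'$ has degree at most $j-1$ and $\|v\|\le C_1T$. By Chebyshev's inequality, $|v|\le C_2T$ outside a subset of $B$ of density $\frac12\gamma q^{-k_0}$. So $\{|u'|\le(C_2+1)T\}$ is $(\gamma/2,k_0)$-thick in $B$, and the induction hypothesis applies to $u'$.

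In case (ii) we have $m_1u=u'+v$ on $B$, where $u'$ has degree at most $j-1$ and $\langle v\rangle\le C_1(qn)^jT$ everywhere. So $\langle u'\rangle\le(m_1+C_1(qn)^j)T$ on a $(\gamma,k_0)$-thick subset of $B$. Again the induction hypothesis applies.
\end{proof}

The \emph{closure} $\overline U$ of $U\subset Z$ is the set of common zeros of the polynomials in $\cP_d$ that vanish on $U$. If membership of $U$ depends only on the coordinates in $J$, then the same holds for $\overline U$, and $\overline U$ can be computed in those coordinates alone. To see this, fix the other coordinates.

The next lemma shows that closures cannot grow indefinitely. A related termination argument, for a growing ideal instead of a growing set, is central to \cite{dk}.

\begin{lem}\label{chain}
In a product of countably many sides of length at most $q$, there is no infinite sequence of cells $B_1,B_2,\dots$ of finite codimension such that $B_t\not\subset\overline{B_1\cup\dots\cup B_{t-1}}$ for all $t$.
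\end{lem}

\begin{proof}
Suppose there is one, and put $U_t=B_1\cup\dots\cup B_t$. Give the factors $[z_i=s]$ distinct powers of 2 as weights. Order the monomials first by degree and then by total weight. Call a monomial \emph{standard} for $U_t$ if it is not, on $U_t$, a linear combination of smaller monomials. It is then also standard for $U_{t+1}$. We need two more properties, for monomials $K$ and $P$ with disjoint supports.
\begin{itemize}
\item If $KP$ is standard, then so is $K$. Otherwise, multiply the relation for $K$ by $P$.
\item If $K$ is standard for $U_t$ and $P$ involves no coordinate fixed by $B_1,\dots,B_t$, then $KP$ is standard. Otherwise, expand the relation for $KP$ in the coordinates of $P$ and take the coefficient of $P$.
\end{itemize}

Among the polynomials of degree at most $d$ that vanish on $U_{t-1}$ but not on $U_t$, choose one whose largest monomial $M_t$ is as small as possible. Then $M_t$ is not standard for $U_{t-1}$. It is standard for $U_t$, since otherwise we could subtract a relation and make $M_t$ smaller.

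The $M_t$ are distinct and have at most $d$ factors. By the infinite sunflower lemma, infinitely many of them can be written as $M_t=KP_t$, where no two $P_t$ have a common factor. Let $s$ be the first of these indices. Then $K$ is standard for $U_s$. For some later index $t$, the monomial $P_t$ involves no coordinate fixed by $B_1,\dots,B_s$. So $M_t$ is standard for $U_s$, and hence for $U_{t-1}$, a contradiction.
\end{proof}

\section{Stability with at most two long sides}\label{main}

We can now solve Problem \ref{p1}.

\begin{thm}\label{stable}
For every $\delta>0$ there is an $\epsilon>0$, depending only on $\delta$, $q$ and $d$, with the following property. Let $F_1,F_2\subset\Omega$ satisfy $\varepsilon(1_{F_2}-1_{F_1})\le\epsilon$, which holds in particular if $\Delta(F_1,F_2)\le\epsilon^2N$. Then there is a set $F_3$ such that
\begin{itemize}
\item $F_3$ has exactly the same projections as $F_1$,
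\item $F_1\cap F_2\subset F_3\subset F_1\cup F_2$, and
\item $|F_2\symm F_3|\le\delta N$.
\end{itemize}
If $F_1$ is uniquely determined, then $|F_1\symm F_2|\le\delta N$.
\end{thm}

The proof cuts $F_1\symm F_2$ into cycles, which takes care of the long sides. It then shows that a random selection of these cycles has zero projections with positive probability. For the last step we use a Fourier integral, as in \cite{bh,klp}. Most of the work goes into controlling this integral for a set about which only the density is known.

\begin{proof}
Let $f_0$ be a switching component of maximal support contained in $1_{F_2}-1_{F_1}$, and define $F_3$ by $1_{F_3}=1_{F_1}+f_0$. Then $f=1_{F_2}-1_{F_3}$ contains no non-zero switching component, and $\varepsilon(f)\le\epsilon$. So if the theorem is false, there is a sequence of boxes and of functions $f:\Omega\to\{-1,0,1\}$ such that $\varepsilon(f)\to0$, while each $f$ has more than $\delta N$ non-zero values and contains no non-zero switching component. As $\varepsilon(f)\ne0$, we have $N\to\infty$. Note that $n\le\log N$, so $D=\dim\cP_d=(\log N)^{O(1)}$.

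All objects below depend on the index of this sequence, unless they are called \emph{fixed}. We take limits, including those in the symbols $o$ and $O$, along a non-principal ultrafilter, and statements need only hold for a set of indices in the ultrafilter. Thus an object with finitely many possible values may be regarded as fixed. Also, a non-negative quantity is either $o(N)$ or at least a fixed positive multiple of $N$.

\medskip\noindent\emph{Step 1: cycles.}
Repeatedly remove a shortest directed cycle from the graph of $f$, as long as its length is at most $\log N$. This does not change the row and column sums, whose absolute values add up to at most $2\varepsilon(f)N$. By Lemma \ref{cycles}, for each fixed $k$ the removed cycles of length at most $2k+1$ cover all but $(10/\sqrt k+o(1))N$ arcs. So only $o(N)$ arcs are left over, and we discard them. Moreover,
\begin{equation}\label{tight}
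\text{any $o(N)$ of the cycles together contain $o(N)$ arcs.}
\end{equation}
For a cycle $c$ and $p\in\cP_d$, put
\[
p(c)=\sum_{(x,y,z)\in c}f(x,y,z)\,p(z).
\]
We will find a non-empty family of cycles on which the sum of $p(c)$ is zero for every $p\in\cP_d$. Its union is a non-zero switching component contained in $f$, which is the desired contradiction.

In Steps 2 to 4 we treat two cases together. In the \emph{real case}, $|t|_*$ means $|t|$. In the \emph{periodic case}, it means $\langle t\rangle$. A pair $(p,T)$ with $p\in\cP_d$ and $T>0$ is \emph{admissible} if $|p(c)|_*\le T$ for all but $o(N)$ cycles. Given $T$, we call a polynomial $u$ of degree at most $d$ \emph{small}
\begin{itemize}
\item in the real case, if $\|u\|=O(T)$;
\item in the periodic case, if $\langle mu\rangle\le N^{o(1)}T$ everywhere, for some fixed integer $m\ge1$.
\end{itemize}
This includes constants, and polynomials on cells of bounded codimension. In the periodic case we may equivalently impose the condition on the coefficients, because a coefficient is a signed sum of at most $2^d$ values, and a value is a sum of at most $D$ coefficients.

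\emph{Homogeneous parts} refer to the orthogonal decomposition in the real case and to the monomial basis in the periodic case. Smallness is preserved by taking homogeneous parts, by sums with a bounded number of terms, by substituting values for boundedly many coordinates, and by multiplication with a fixed rational-valued function of boundedly many coordinates.

\medskip\noindent\emph{Step 2: mixing the labels.}
A \emph{bundle} consists of all arcs with a given tail and head. There are $2ab$ bundles, and we identify each with its set of labels. We are free to permute the arcs of a bundle among the cycles that use it. We claim that this can be done so that, in both cases, every admissible pair has the following property:
\begin{equation}\label{mix}
\begin{gathered}
\text{there are numbers $t_E$, one for each bundle $E$, such that}\\
|p(z)-t_E|_*\le T\ \text{ for all but $o(N)$ pairs $(E,z)$ with $z\in E$.}
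\end{gathered}
\end{equation}

Choose the permutations uniformly and independently. For given $(p,T)$, let $Y$ be the number of cycles with $|p(c)|_*>T$. A transposition changes $Y$ by at most 2. By Azuma's inequality, $|Y-\E Y|>N^{3/4}$ has probability at most $2\exp(-\sqrt N/8)$.

In the periodic case we may assume that the coefficients of $p$ lie in $[0,1]$. In both cases the random variable $Y$ is then determined by the position of $(p,T)$ relative to the hyperplanes
\[
\pm p(z^1)\pm\dots\pm p(z^l)=h\pm T,
\]
where $l\le\log N$, $z^i\in Z$, $h\in\mathbb Z$ and $|h|\le D\log N+1$. These are $\exp((\log N)^{O(1)})$ hyperplanes in dimension $D+1$, so there are $\exp((\log N)^{O(1)})$ positions. Hence we can choose the permutations such that $|Y-\E Y|\le N^{3/4}$ for all $(p,T)$ in both cases.

An admissible pair now has $\E Y=o(N)$. Choose $t_E$ so as to minimise the proportion $\eta_E$ of $z\in E$ with $|p(z)-t_E|_*>T$. A cycle $c$ uses each bundle at most once. By conditioning on its other labels, we see that $|p(c)|_*>T$ has probability at least $\eta_E$ for each bundle $E$ that $c$ uses. Therefore, for every fixed $k$,
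\[
\sum_E\eta_E|E|\le(2k+1)\E Y+(10/\sqrt k+o(1))N .
\]
This proves \eqref{mix}.

\medskip\noindent\emph{Step 3: rigid cells.}
Call a cell $B$ of bounded codimension \emph{rigid} if, in both cases and for every admissible $(p,T)$, there is a number $t$ such that $p-t$ is small on $B$. Let $X\subset Z$ depend on boundedly many coordinates, and suppose that at least $4\gamma N$ arcs have their label outside $X$, with $\gamma>0$ fixed. We claim that some rigid cell is not contained in $X$.

At least $2\gamma ab$ bundles have at least $\gamma|Z|$ labels outside $X$. Each such bundle $E$ has density at least $\gamma$ in some cell of bounded codimension that is disjoint from $X$. Take $k$ from Lemma \ref{thick} for density $\gamma/4$. If $E$ is not $(\gamma/2,k)$-thick in this cell, then by fixing at most $k$ further coordinates we can raise its density by at least $\frac12\gamma q^{-k}$. So after a bounded number of steps we reach a cell $B_E$, disjoint from $X$, in which $E$ is $(\gamma/2,k)$-thick. Its codimension is at most some fixed $k'$.

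Let $B$ be a cell of maximal codimension that contains $B_E$ for a fixed positive proportion of all bundles, and let $\mathcal E$ be the set of these bundles. Clearly $B\not\subset X$. By maximality, a coordinate that is free in $B$ is fixed in $B_E$ for only $o(ab)$ bundles $E\in\mathcal E$.

We show that $B$ is rigid. Let $(p,T)$ be admissible. All but $o(ab)$ bundles have at most $\frac14\gamma q^{-k-k'}|Z|$ exceptional labels in \eqref{mix}. For such a bundle $E\in\mathcal E$ the other labels are $(\gamma/4,k)$-thick in $B_E$, so $p-t_E$ is small on $B_E$ by Lemma \ref{thick}. Among these bundles we can successively choose $E_0,\dots,E_d$, not necessarily distinct, such that no free coordinate of $B$ is fixed by $B_{E_l}$ for two values of $l$. The cells $B_{E_l}$ then meet in a cell of bounded codimension, so the differences $t_{E_l}-t_{E_0}$ are small. Hence $u=p-t_{E_0}$ is small on each $B_{E_l}$.

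Let $\rho_l$ be the operator on functions on $B$ that substitutes the values prescribed by $B_{E_l}$. These $d+1$ operators commute, and a function of at most $d$ coordinates is left unchanged by at least one of them. So
\[
(1-\rho_0)(1-\rho_1)\cdots(1-\rho_d)u=0\qquad\text{on }B .
\]
Expanding the product expresses $u$ as a sum of small polynomials. This proves the claim.

Starting from $X=\emptyset$, we apply the claim repeatedly, each time taking for $X$ the closure of the union of the rigid cells found so far. If we number the coordinates in order of appearance, then each of these cells may be regarded as fixed. By Lemma \ref{chain} the process stops. We obtain finitely many rigid cells, with union $U$, such that all but $o(N)$ arcs have their label in $X=\overline U$.

\medskip\noindent\emph{Step 4: admissible polynomials.}
Let $J$ be the set of coordinates fixed by these cells. Write $\cP_e(J)$ for the polynomials of degree at most $e$ in $z_J$, and $U_J$ for the set of values of $z_J$ on $U$.

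The \emph{type} of a cycle $c$ is the linear form $u\mapsto u(c)$ on $\cP_d(J)$. It is an integer vector in a fixed space. Call a fixed type \emph{frequent} if the number of cycles of this type is not $o(N)$. Let $\tau_1,\dots,\tau_r$ be frequent types that form a basis of the span of all frequent types. For each fixed $L$ there are at most $N/L$ cycles longer than $L$, and the others have finitely many possible types. So all but $o(N)$ cycles have their type in this span. Let $\cC$ be the family of cycles that have their type in this span and all their labels in $X$. We claim that
\begin{equation}\label{key}
\begin{gathered}
\text{for every admissible $(p,T)$ there is a small $p'\in\cP_d$}\\
\text{such that $p'(c)=p(c)$ for all $c\in\cC$.}
\end{gathered}
\end{equation}

For each $e\le d$ there are fixed rational polynomials $\lambda_{e,s}\in\cP_e(J)$, $s\in U_J$, such that every $u\in\cP_e(J)$ equals $\sum_su(s)\lambda_{e,s}$ on $U$. They are obtained from a right inverse of the restriction map, defined on its image and extended linearly. By the definition of closure, the same identity holds on $X$.

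Let $p^{(e)}$ be the homogeneous part of $p$ of degree $e$ in the coordinates outside $J$. It has degree at most $d-e$ in $z_J$. So on $X$ we have $p=p^{(0)}+v$, where
\[
v(z)=\sum_{e=1}^d\sum_{s\in U_J}\lambda_{d-e,s}(z_J)\,p^{(e)}(s,z_{J^c}) .
\]
By rigidity each $p^{(e)}(s,\cdot)$ in this sum is small. Hence $v\in\cP_d$ is small.

For each $l$ there is a cycle $c\in\cC$ of type $\tau_l$ for which both $p(c)$ and $v(c)$ are small. In the periodic case $v(c)$ is always small. In the real case we use that $\sum_c|v(c)|\le N\|v\|=O(NT)$ and that $\tau_l$ is frequent. So $\tau_l(p^{(0)})=p(c)-v(c)$ is small. Choose fixed rational $\kappa_1,\dots,\kappa_r\in\cP_d(J)$ that are dual to $\tau_1,\dots,\tau_r$. Then $p'=v+\sum_l\tau_l(p^{(0)})\kappa_l$ satisfies \eqref{key}.

\medskip\noindent\emph{Step 5: a fractional solution.}
Let $M$ be the largest factorial not exceeding $\log N$. Every fixed positive integer divides $M$. The polynomials in $\cP_d$ with coefficients in $M^{-1}\mathbb Z$, taken modulo 1, form a group $\Gamma$ of order $M^D$. As long as some element of $\Gamma$ is non-integral on at least one and at most $\sqrt N$ cycles of $\cC$, we delete those cycles from $\cC$. Each round enlarges the subgroup of elements that are integral on all of $\cC$. So there are at most $D\log M$ rounds, and we lose $o(N)$ cycles.

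Let $f'$ be the restriction of $f$ to the cycles that remain in $\cC$. By \eqref{tight} it differs from $f$ in $o(N)$ points. Hence $|\cC|\ge\delta N/(2\log N)$ and $\eta=\varepsilon(f')=o(1)$. Also $\eta>0$, as $f'$ is not a switching component. We claim that there are numbers $\mu_c\in[\frac14,\frac34]$ with
\begin{equation}\label{frac}
\sum_{c\in\cC}\mu_c\,p(c)=0\qquad\text{for all }p\in\cP_d .
\end{equation}
If not, a separating hyperplane gives $p\in\cP_d$ with $\frac12\sum p(c)>\frac14\sum|p(c)|$, the sums being over $\cC$. Normalise $p$ by $\sum|p(c)|=N$. Then $(p,\eta^{-1/2})$ is admissible in the real case, and \eqref{key} gives
\[
\tfrac12N<\sum_{c\in\cC}p'(c)=N\,\E(f'p')\le N\eta\|p'\|=O(\sqrt\eta\,N),
\]
which is impossible.

\medskip\noindent\emph{Step 6: a binary solution.}
Select each $c\in\cC$ independently with probability $\mu_c$. The probability that the selected cycles form a switching component is
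\[
\int_{[0,1]^D}\Phi(p)\,dp,\qquad\Phi(p)=\prod_{c\in\cC}\bigl(1-\mu_c+\mu_ce^{2\pi ip(c)}\bigr),
\]
where we integrate over the coefficients of $p$. Put $\sigma(p)=\sum_{c\in\cC}\langle p(c)\rangle^2$. Since $|1-\mu+\mu e^{2\pi it}|^2=1-4\mu(1-\mu)\sin^2\pi t$, we have $|\Phi(p)|\le e^{-\sigma(p)}$.

We claim that $\operatorname{Re}\Phi(p)>0$ whenever $\sigma(p)\le N^{0.1}$. It suffices to check this for an arbitrary sequence of such $p$. The pair $(p,N^{-0.4})$ is admissible in the periodic case. By \eqref{key} we have $p(c)=p_0(c)+p_1(c)$ on $\cC$, where $p_0$ represents an element of $\Gamma$ and $p_1\in\cP_d$ satisfies $|p_1(c)|\le N^{-0.4+o(1)}$ for all $c$. If $p_0$ were non-integral on one cycle of $\cC$, it would be so on more than $\sqrt N$ cycles. Then $\sigma(p)\ge\sqrt N/(4M^2)$, which is too large. So $\Phi(p)=\Phi(p_1)$. This number is non-zero, and by \eqref{frac} its argument is
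\[
2\pi\sum_{c\in\cC}\mu_c\,p_1(c)+O\Bigl(\sum_{c\in\cC}|p_1(c)|^3\Bigr)=O(N^{-0.2+o(1)}).
\]
This proves the claim.

Finally, $\Phi=1+o(1)$ on $[0,N^{-2}]^D$. Hence the integral is at least
\[
\tfrac12N^{-2D}-\exp(-N^{0.1}).
\]
This exceeds $(3/4)^{|\cC|}$, which bounds the probability that no cycle is selected. So some non-empty selection is a switching component, and we have our contradiction.
\end{proof}

The next example shows that a third long side destroys stability, even for additive sets. A related phenomenon for measurable sets, that uniqueness is not preserved by limits in three dimensions, is noted in \cite{flrs1}.

\begin{exmp}\label{three}
Let $L\ge1$. Choose disjoint intervals $I_0,\dots,I_L$ in $[0,1]$ with $|I_j|=\frac15\,2^{-j/3}$. Let $S_j$ be the union of the three boxes obtained by permuting the factors of $I_j\times I_j\times I_{j+1}$, and put
\[
\phi=-2^{-1/3}\,1_{I_0^3}+\tfrac12\sum_{j=0}^{L-1}(-1)^j1_{S_j}.
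\]
Write $\kappa=5^{-3}2^{-1/3}$, and let $u_j$ be the uniform probability density on $I_j$. The projection of $1_{S_j}$ on each axis is $\kappa2^{-j}(2u_j+u_{j+1})$. So the projection of $\phi$ telescopes to $\pm\kappa2^{-L}u_L$, whereas $\int|\phi|>2\kappa$.

Let $w=(-3)^{j+1}$ on $I_j$ and $w=0$ elsewhere. The function $p=w(t_1)+w(t_2)+w(t_3)$ equals $-9$ on $I_0^3$ and $(-1)^j3^{j+1}$ on $S_j$. So $g=1_{\{p>0\}}-\phi$ takes values in $[0,1]$.

Place a three-dimensional box as a regular grid in $[0,1]^3$. Let $F_1=\{p>0\}$, and put each point in $F_2$ independently with probability $g$. As the shortest side tends to infinity, with probability tending to 1 we have
\[
|F_1\symm F_2|\ge2\kappa N,\qquad\Delta(F_1,F_2)\le(3\kappa2^{-L}+o(1))N .
\]
By changing at most $\Delta(F_1,F_2)$ points we can arrange that $|F_1|=|F_2|$, which multiplies the error by at most 4. After that, taking the product of both sets with any further sides changes neither the relative error nor the relative difference.

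Thus, for every $\epsilon>0$, each box with three sufficiently long sides contains an additive set $F_1$ and a set $F_2$ such that $|F_1\symm F_2|\ge N/200$, while the error in the projections on the axes is at most $\epsilon N$.
\end{exmp}

\begin{cor}\label{dichotomy}
Consider the projections on the axes in a family of boxes of arbitrary dimensions. The following are equivalent.
\begin{itemize}
\item[(i)] The third longest side is bounded on the family.
\item[(ii)] For every $\delta>0$ there is an $\epsilon>0$ such that, in every box of the family, $\Delta(F_1,F_2)\le\epsilon N$ implies that $F_2$ differs in at most $\delta N$ points from a set with the projections of $F_1$.
\item[(iii)] Statement (ii) holds for uniquely determined $F_1$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{stable} with $d=1$ shows that (i) implies (ii), and (ii) includes (iii). If (i) fails, then so does (iii), by Example \ref{three}.
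\end{proof}

\section{Additivity and the number of solutions}\label{grey}

A \emph{grey solution} for $F$ is a function $g:\Omega\to[0,1]$ with the same projections as $F$. Let $h$ be the binary entropy function, and let $H(F)$ be the maximum of $\sum_{\omega\in\Omega}h(g(\omega))$ over the grey solutions. Barvinok \cite{barvinok} showed that for row and column sums $H(F)$ governs the number of binary solutions. The next theorem extends this to our boxes, and it solves Problem \ref{p2}. Its hypothesis holds whenever $n$ is large, because $\dim\cA\le a+b+\dim\cP_d$.

\begin{thm}\label{converse}
For every $\delta>0$ there is an $\epsilon>0$ such that the following holds for all $F\subset\Omega$, provided that $\dim\cA\le\epsilon N$.
\begin{itemize}
\item[(i)] The number $s(F)$ of sets with the projections of $F$ satisfies
\[
H(F)-\delta N\le\log s(F)\le H(F).
\]
\item[(ii)] If $F$ is uniquely determined, then $\sum|g-1_F|\le\delta N$ for every grey solution $g$.
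\item[(iii)] If $F$ is uniquely determined, then it differs from an additive set in at most $\delta N$ points.
\end{itemize}
\end{thm}

\begin{proof}
Let $\eta>0$ be small in terms of $\delta$. Let $g$ be a grey solution, and let $G$ contain each point independently with probability $g$. Expanding in an orthonormal basis of $\cA$, we find $\E\,\varepsilon(1_G-1_F)^2\le\dim\cA/N\le\epsilon$. By Theorem \ref{stable}, if $\epsilon$ is small enough, then with probability at least $1-\eta$ the set $G$ differs in at most $\eta N$ points from a set with the projections of $F$.

(i) It follows that the entropy $\sum h(g)$ of $G$ is at most $1+\eta N+\log s(F)+h(\eta)N$. This gives the lower bound. For the upper bound, apply subadditivity of entropy to a uniformly random binary solution. Its mean is a grey solution.

(ii) We have $\sum|g-1_F|=\E|G\symm F|\le2\eta N$.

(iii) For any $f:\Omega\to\{-1,0,1\}$ with support $R$, linear programming duality gives
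\begin{equation}\label{dual}
\max\Bigl\{\sum_R\mu:\ 0\le\mu\le1,\ f\mu\perp\cA\Bigr\}=\min_{p\in\cA}\sum_R\max(0,1-fp).
\end{equation}
Take $f=2\cdot1_F-1$. For each feasible $\mu$ the function $1_F-f\mu$ is a grey solution, so the left-hand side is at most $\delta N$ by (ii). Hence some $p\in\cA$ satisfies $fp\le0$ in at most $\delta N$ points.
\end{proof}

For $\Omega=\{0,1\}^n$, part (iii) says that a Boolean function that is determined by its Fourier coefficients of degree at most $d$ agrees with a threshold function of degree at most $d$ in all but $o(2^n)$ points.

\section{Explicit bounds for the cube}\label{cube}

In this section $\Omega=\{0,1\}^n$ with $n\ge2$, and $d=1$. A direct rounding argument, which includes the proximity argument of \cite{cgst}, now gives explicit bounds.

\begin{thm}\label{explicit}
There is an absolute constant $c_0>0$ such that the following holds with $K=\lfloor c_0n/\log n\rfloor$. If $f:\Omega\to\{-1,0,1\}$ contains no non-zero switching component, then there is a $p\in\cP_1$ with $fp>0$ in all but at most $2^{n-K}$ points of the support of $f$. In particular, every uniquely determined set differs from an additive set in at most $2^{n-K}$ points.
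\end{thm}

\begin{proof}
As $c_0$ is small and the case $K=0$ is trivial, we may assume that $n$ is large. Suppose there is no such $p$. By \eqref{dual} there is a function $\mu$ on the support of $f$ with $0\le\mu\le\frac12$, $f\mu\perp\cP_1$ and $\sum\mu\ge2^{n-K-1}$. So there is a set $R$ of at least $2^{n-K-2}$ points on which $f$ is constant and $\mu\ge2^{-K-2}$.

Call a non-zero vector \emph{popular} if it is the difference of at least $6^{-K-3}2^n$ pairs of points of $R$. Pairs with the same difference are disjoint. For any $K+3$ coordinates, at least $2^{n-K-3}$ pairs in $R$ differ only in those coordinates, so these coordinates support a popular vector. Let $J$ be a maximal set of coordinates that supports none. Then $|J|\le K+2$, and for each $i\notin J$ there is a popular vector $v_i$, supported on $J\cup\{i\}$, whose $i$th entry is 1. Define the linear map
\[
\pi(z)=z-\sum_{i\notin J}z_iv_i\in\mathbb Z^J .
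\]

Divide the support of $f$ into $n^{O(K)}$ classes according to the value of $(f(z),\pi(z))$. The sums of $\mu$ over the classes form a non-negative solution $m$ of the $|J|+1$ equations $\sum\mu f=0$ and $\sum\mu f\pi=0$. Their coefficients are integers of absolute value at most $n$. By Cramer's rule and Carath\'eodory's theorem, $m$ is a non-negative combination of $n^{O(K)}$ non-negative integer solutions with entries at most $n^{O(K)}$. Rounding the multipliers down gives a non-zero integer solution $m'\le m$ with $\sum(m-m')\le n^{O(K)}$. We choose $c_0$ so that all these quantities $n^{O(K)}$ are at most $2^{0.1n}$.

Let $G$ contain each point of the support independently with probability $\mu$. By Hoeffding's inequality there is an outcome such that
\begin{itemize}
\item the number of points of $G$ in each class, and each coordinate of $e=\sum_{z\in G}f(z)z$, is within $2^{0.6n}$ of its mean, and
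\item for each of the vectors $\pm v_i$, at least $2^{0.9n}$ pairs in $R$ with this difference have their first point in $G$ and their second point outside $G$.
\end{itemize}
By changing at most $2^{0.75n}$ points we make the class counts equal to $m'$. Then $\sum_Gf=0$ and $\pi(e)=0$. Hence $e=\sum_{i\notin J}e_iv_i$, with $|e_i|\le2^{0.8n}$. For each $i\notin J$ we now exchange the two points in $|e_i|$ pairs with the appropriate difference $\pm v_i$. There are enough pairs to avoid every point that was changed before. This makes $e=0$, so $f\cdot1_G$ is a non-zero switching component, a contradiction.

For the last statement, take $f=2\cdot1_F-1$.
\end{proof}

\begin{cor}
For the cube and $d=1$, Theorem \ref{stable} holds for all sufficiently small $\epsilon$ with
\[
\delta=\exp\Bigl(-c_1\Bigl(\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\Bigr)^{1/3}\Bigr),
\]
where $c_1>0$ is an absolute constant.
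\end{cor}

\begin{proof}
De et al.\ \cite[Theorem 7]{ddfs} proved the following. If $\chi:\Omega\to\{-1,1\}$ is the sign of an element of $\cP_1$, and $g:\Omega\to[-1,1]$ satisfies $\varepsilon(\chi-g)\le\theta$, then $\E|\chi-g|\le2^{-c_2(\log1/\theta)^{1/3}}$ for small $\theta$, with $c_2>0$ absolute.

Let $f=1_{F_2}-1_{F_3}$ be as at the start of the proof of Theorem \ref{stable}. If $f\ne0$, then $\varepsilon(f)\ge2^{-n}$, so $n\ge\log(1/\epsilon)$. Take $p$ from Theorem \ref{explicit}, and let $f'$ be the restriction of $f$ to $\{fp>0\}$. Apply the quoted result with $\chi$ the sign of $p$, $g=\chi-f'$ and $\theta=\epsilon+2^{-K/2}$. Since $\E|f|\le\E|f'|+2^{-K}$, the bound follows.
\end{proof}

\end{document}
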